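\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Cset}{\mathbb C}
\newcommand{\Nset}{\mathbb N}
\newcommand{\Iset}{\mathbb I}
\newcommand{\Ht}{\tilde H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cHt}{\tilde{\mathcal H}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\vt}{\tilde v}
\newcommand{\wt}{\tilde w}
\newcommand{\Vt}{\tilde V}
\newcommand{\Ft}{\tilde F}
\newcommand{\xit}{\tilde\xi}
\newcommand{\thetat}{\tilde\theta}
\newcommand{\fb}{\mathfrak b}
\newcommand{\Span}{\mathrm{span}}
\newcommand{\diag}{\mathrm{diag}}

\begin{document}

\title[A multivariate Leonard theorem]{A Leonard theorem for multivariate hypergeometric polynomials}
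\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iliev realized the multivariate Krawtchouk polynomials of Griffiths as the transition coefficients of a rank $d$ Leonard pair. We prove a converse. We construct a second family of such pairs, of Racah and $q$-Racah type, and show that for $d\geq2$ and degree $N\geq3$ the two families exhaust the nondegenerate pairs whose spectrum has a flat facet. For $d\geq4$ flatness can be replaced by a general position condition, if a relabeling of one basis is allowed in the Krawtchouk case. An example shows that neither the flatness nor the relabeling can be omitted.
\end{abstract}

\maketitle

\section{Introduction}\label{se1}

Fix positive integers $d$ and $N$. Let $e_0,\dots,e_d$ be the standard basis of $\mathbb Z^{d+1}$, and put
$$\Iset_M=\{x\in\Nset_0^{d+1}:x_0+\cdots+x_d=M\},\qquad \Iset=\Iset_N.$$
The points $z+e_j$ and $z+e_l$, where $z\in\Iset_{N-1}$ and $j\neq l$, are called \emph{adjacent}. The points of $\Iset$ supported in a set $T\subseteq\{0,\dots,d\}$ form a \emph{face}. It is an \emph{edge} if $|T|=2$ and a \emph{facet} if $|T|=d$. The \emph{vertices} are $o_i=Ne_i$.

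\begin{Definition}\label{de1.1}
Let $V$ be a complex vector space with a symmetric bilinear form $\langle\,,\rangle$ and two orthonormal bases $\{v_x\}_{x\in\Iset}$, $\{\vt_y\}_{y\in\Iset}$. Two $d$-dimensional subspaces $H,\Ht$ of $\mathrm{End}(V)$ form a \emph{nondegenerate $A_d$-Leonard pair}, or briefly a \emph{pair}, if the following conditions hold, and also hold with $(H,v)$ and $(\Ht,\vt)$ exchanged:
\begin{itemize}
\item[(i)] each $v_x$ is a common eigenvector of $H$;
\item[(ii)] $\langle h\vt_y,\vt_{y'}\rangle=0$ for all $h\in H$, unless $y,y'$ are equal or adjacent;
\item[(iii)] for every $z\in\Iset_{N-1}$ and every $j$, the functionals
$$b_{jl}(z):h\mapsto\langle h\vt_{z+e_j},\vt_{z+e_l}\rangle,\qquad l\neq j,$$
form a basis of $H^*$.
\end{itemize}
\end{Definition}

We write $\theta(x)\in H^*$ and $\thetat(y)\in\Ht^*$ for the eigenvalues, and set $\cH=H+\Cset1$, $\cHt=\Ht+\Cset1$. An \emph{isomorphism} of pairs is a linear bijection which respects $\cH$, $\cHt$ and the labeled lines $\Cset v_x$, $\Cset\vt_y$.

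For $d=1$ these are the Leonard pairs. They are classified by Leonard's theorem \cite{L,T1}, with the $q$-Racah polynomials at the top. The classification in higher rank was proposed by Iliev and Terwilliger \cite[Problem~7.1]{IT}, who require irreducibility in place of (iii). Condition (iii) is the rank condition for multivariate orthogonal polynomials \cite{DX}, imposed at every vertex. It implies irreducibility, and is equivalent to it for $d=1$.

Iliev \cite{I} found solutions in every rank. Let $R$ be a complex orthogonal matrix of size $d+1$, let $V$ consist of the forms of degree $N$ in $\xi_0,\dots,\xi_d$, and put $\xit_j=\sum_iR_{ij}\xi_i$. Take $v_x=\xi^x/\sqrt{x!}$ and $\vt_y=\xit^y/\sqrt{y!}$, and let $H,\Ht$ be the Cartan subalgebras of $\mathfrak{sl}_{d+1}(\Cset)$ which are diagonal in these bases. By \cite[Theorems~5.1 and~6.1]{I}, the transition coefficients are the Krawtchouk polynomials of \cite{G,MT}, and (ii) expresses their bispectrality. Condition (iii) holds when $R$ has no zero entries, and we then speak of a \emph{Krawtchouk pair}.

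Cramp\'e and Zaimi \cite{CZ} constructed factorized rank two solutions, reaching products of $q$-Hahn and dual $q$-Hahn polynomials, and pointed out that no multivariate Leonard theorem was known. Other examples come from association schemes \cite{BKZZ,Z}, and \cite{IZ} extends \cite{I} to Lie superalgebras. Tratnik's Racah polynomials are bispectral \cite{GI}, but their equations involve nonadjacent points.

In Sections~\ref{se2} and~\ref{se3} we attach a \emph{Racah pair} to a M\"obius transformation and $2d+2$ points of the projective line. We obtain its transition coefficients, orthogonality relations and difference equations. The main result says that, under either of the following conditions, nothing else occurs.

\begin{Definition}\label{de1.2}
A pair is \emph{flat} if $\theta$ maps at least one facet into an affine hyperplane. It is in \emph{general position} if each of $\theta,\thetat$ maps the $d+1$ vertices to affinely independent points, and likewise the $d$ neighbors of any vertex.
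\end{Definition}

Both conditions are automatic for $d=1$. We shall see that flat pairs are in general position.

\begin{Theorem}\label{th1.3}
Let $N\geq3$.
\begin{itemize}
\item[(a)] For $d\geq2$, a pair is flat if and only if it is isomorphic to a Krawtchouk pair or to a Racah pair.
\item[(b)] For $d\geq4$, a pair in general position is either isomorphic to a Racah pair, or its two bases are those of a Krawtchouk pair, up to scalar factors and a permutation of the labels $x$.
\end{itemize}
\end{Theorem}

Part (a) is proved in Sections~\ref{se4} and~\ref{se5}, and part (b) in Section~\ref{se6}. One might hope that every pair is a Krawtchouk or a Racah pair. This is false, even in general position, as we show in Section~\ref{se7}. The theorem does not settle all of \cite[Problem~7.1]{IT}. It leaves out the solutions violating (iii), such as those of \cite{CZ}, and the nonflat pairs which have $d\leq3$ or are not in general position.

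The construction of the Racah pairs uses known ideas. Formula \eqref{2.3} is a coordinate-free version of the basic formula of the algebraic Bethe ansatz, and our bases are those of separation of variables; see \cite{S}. Gustafson \cite{Gu} obtained multivariable Racah polynomials from Racah coefficients of unitary groups, and Rosengren \cite{R} obtained elliptic biorthogonal functions of type $A$. We expect the polynomials of Section~\ref{se3} to agree with Gustafson's when $q=1$, and to be related to limits of Rosengren's. We have not carried out these comparisons, and claim no priority for the functions themselves.

Throughout, $p\parallel p'$ means that $p$ and $p'$ are proportional.

\section{Two commuting families}\label{se2}

For $u,t\in\Cset^2$ put $[u,t]=u_1t_2-u_2t_1$. Let $\sigma\in SL_2(\Cset)$ be nonscalar, and define numbers $\{c\}$ by $\{0\}=0$, $\{1\}=1$, $\{c+1\}=\mathrm{tr}(\sigma)\{c\}-\{c-1\}$. Thus $\sigma^c=\{c\}\sigma-\{c-1\}1$. Take vectors $\alpha_0,\dots,\alpha_d,\beta_0,\dots,\beta_d\in\Cset^2$. We call $(\sigma,\alpha,\beta)$ \emph{admissible} if
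\begin{equation}\label{2.1}
\{c+1\}\,[\sigma^c\alpha_i,\alpha_k]\,[\sigma^c\beta_i,\beta_k]\,[\sigma^c\alpha_i,\beta_j]\neq0
\quad\text{for }0\leq c<N,\ i\neq k\text{ and all }j.
\end{equation}
The involution $\fb:(\sigma,\alpha,\beta)\mapsto(\sigma^{-1},\beta,\alpha)$ preserves admissibility. In this section and the next the parameters are admissible, and a tilde denotes the image under $\fb$.

Set $\alpha_{i,c}=\sigma^c\alpha_i$ and $\beta_{j,c}=\sigma^{-c}\beta_j$. For $x\in\Nset_0^{d+1}$ put
$$a(u)=\prod_i[u,\alpha_i],\qquad A_x(u)=\prod_i[u,\alpha_{i,x_i}],\qquad Q_x(u)=\prod_i\prod_{c<x_i}[\alpha_{i,c},u].$$
The Pl\"ucker identity gives
\begin{equation}\label{2.2}
A_{z+e_i}(u)-A_{z+e_k}(u)=[u,\sigma u]\,[\alpha_{i,z_i},\alpha_{k,z_k}]\prod_{m\neq i,k}[u,\alpha_{m,z_m}].
\end{equation}
Let $B(t)=t^d\in S^d\Cset^2$ and $V=S^N(S^d\Cset^2)$, and define
$$w_x=\prod_i\prod_{c<x_i}B(\alpha_{i,c}),\qquad \wt_y=\prod_j\prod_{c<y_j}B(\beta_{j,c}).$$
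If $\sum x_i<N$, the $d+1$ vectors $B(\alpha_{i,x_i})$ form a basis of $S^d\Cset^2$ by \eqref{2.1}. By induction on the degree, $\{w_x\}_{x\in\Iset}$ spans $V$, so it is a basis. The same holds for $\{\wt_y\}_{y\in\Iset}$.

Define an operator $A(u)$ on $V$ by
\begin{equation}\label{2.3}
\begin{split}
A(u)\prod_{k=1}^NB(t_k)={}&a(u)\prod_{k=1}^N\frac{[u,\sigma t_k]}{[u,t_k]}B(t_k)\\
&-[u,\sigma u]\sum_{k=1}^N\frac{a(t_k)}{[u,t_k]}\,B(u)\prod_{m\neq k}\frac{[t_k,\sigma t_m]}{[t_k,t_m]}B(t_m).
\end{split}
\end{equation}
The poles along $[u,t_k]=0$ and $[t_k,t_m]=0$ cancel in pairs. The right-hand side is therefore a symmetric polynomial in the $t_k$, homogeneous of degree $d$ in each. So $A(u)$ is well defined, and it is a form of degree $d+1$ in $u$.

For $z\in\Iset_{N-1}$ we abbreviate $p_r=\beta_{r,z_r}$ and put
$$\gamma_j(z)=\{z_j+1\}\,a(p_j)\prod_{r\neq j,\ z_r>0}\frac{[p_j,\sigma\beta_r]}{[p_j,\sigma p_r]}.$$
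This number is finite and nonzero by \eqref{2.1}.

\begin{Lemma}\label{le2.1}
We have $A(u)w_x=A_x(u)w_x$. Moreover, $A(u)\wt_y$ involves only $\wt_y$ and the $\wt_{y'}$ with $y'$ adjacent to $y$. For $j\neq l$, the coefficient of $\wt_{z+e_l}$ in $A(u)\wt_{z+e_j}$ is
\begin{equation}\label{2.4}
-[u,\sigma u]\,\gamma_j(z)\,\frac{\prod_{r\neq j,l}[u,p_r]}{\prod_{r\neq l}[p_l,p_r]}.
\end{equation}
\end{Lemma}

\begin{proof}
By continuity we may take the parameters generic. The $k$th term of the sum in \eqref{2.3} vanishes if $t_k=\alpha_i$ for some $i$, or if $t_k=\sigma t_m$ for some $m$. For $w_x$ this removes the whole sum, and the first product telescopes to $A_x(u)w_x$. For $\wt_y$ only the terms with $t_k=\beta_{j,y_j-1}$ survive. With $z=y-e_j$, such a term telescopes to
$$-[u,\sigma u]\,\frac{\gamma_j(z)}{[u,p_j]}\,B(u)\wt_z,$$
since $[p,\sigma^cp]=\{c\}[p,\sigma p]$. It remains to insert Lagrange's formula
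$B(u)=\sum_lB(p_l)\prod_{r\neq l}[u,p_r]/[p_l,p_r]$.
\end{proof}

By \eqref{2.2} and the lemma,
$$X(u)=\frac{A(u)-A_{o_0}(u)}{[u,\sigma u]}$$
is a form of degree $d-1$ in $u$. Let $H$ be the span of its $d$ coefficients, and define $\Ht$ by applying $\fb$. Then $H$ is diagonal on the $w_x$, and $\Ht$ is diagonal on the $\wt_y$.

\section{A bilinear form and the Racah polynomials}\label{se3}

Define a form on $V$ by $\langle\wt_y,\wt_{y'}\rangle=\delta_{y,y'}\nu(y)$, where
$$\nu(y)=\prod_{j<r}\frac{[\beta_j,\beta_r]}{[\beta_{j,y_j},\beta_{r,y_r}]}\;\prod_j\prod_{c=1}^{y_j}\Big(\{c\}\,a(\beta_{j,c-1})\prod_{r\neq j}[\beta_{j,c},\beta_r]\Big).$$
For $y=o_j$ the factors $[\beta_{j,N},\beta_r]$ are to be cancelled. Then $\nu(y)$ is finite and nonzero. Put $K(x,y)=\langle w_x,\wt_y\rangle$.

A binary form of degree $d$ is a functional on $S^d\Cset^2$, and extends multiplicatively to $V$. The form $t\mapsto\prod_{r\neq j}[t,\beta_r]$ annihilates every $\wt_y$ with $y\neq o_j$. Applying it to the expansion of $w_x$ in the $\wt_y$, we find
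\begin{equation}\label{3.1}
K(x,o_j)=\prod_{c=1}^N\{c\}\,a(\beta_{j,c-1})\;\prod_{r\neq j}Q_x(\beta_r)\neq0.
\end{equation}

\begin{Lemma}\label{le3.1}
We have $\langle w_x,w_{x'}\rangle=\delta_{x,x'}(-1)^N\tilde\nu(x)$. With the two bases normalized, $(H,\Ht)$ is a flat pair.
\end{Lemma}

\begin{proof}
One checks directly that $\nu(z+e_l)=\nu(z)\gamma_l(z)\prod_{r\neq l}[p_l,p_r]$. Hence \eqref{2.4} gives
$$\langle X(u)\wt_{z+e_j},\wt_{z+e_l}\rangle=-\nu(z)\gamma_j(z)\gamma_l(z)\prod_{r\neq j,l}[u,p_r].$$
This is symmetric in $j,l$, so $H$ is self-adjoint. For fixed $j$ these $d$ forms are independent, which proves $\dim H=d$ and (iii). It follows that $\wt_{o_0}$ is cyclic for $H$. Therefore the $\theta(x)$ are distinct, the $w_x$ are orthogonal, and $H,\Ht$ together act irreducibly.

The same holds for the form obtained by applying $\fb$. Both forms make $H$ and $\Ht$ self-adjoint, so they are proportional by Schur's lemma. The constant is $(-1)^N$, because $\fb$ multiplies \eqref{3.1} by $(-1)^N$ when $x=o_j$. Finally, $X(\alpha_i)$ is constant on the facet $x_i=0$ by \eqref{2.2}.
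\end{proof}

We call this the \emph{Racah pair} with parameters $(\sigma,\alpha,\beta)$. Put
$$\cR(x,y)=\frac{K(x,y)K(o_0,o_0)}{K(x,o_0)K(o_0,y)}.$$
By Lemma~\ref{le4.1} below, $\cR(x,y)$ is a polynomial of degree $N-y_0$ in $\theta(x)$, and of degree $N-x_0$ in $\thetat(y)$. The involution $\fb$ exchanges $x$ and $y$.

\begin{Theorem}\label{th3.2}
{\rm(a)} The transition and orthogonality relations are
$$w_x=\sum_y\frac{K(x,y)}{\nu(y)}\,\wt_y,\qquad \sum_y\frac{K(x,y)K(x',y)}{\nu(y)}=\delta_{x,x'}(-1)^N\tilde\nu(x),$$
together with their images under $\fb$, which replaces $K(x,y)$ by $(-1)^NK(y,x)$.

{\rm(b)} Choose unimodular coordinates in which no $\beta_{j,c}$ with $0\leq c\leq N$ is proportional to $(1,0)$, and put $t=(\tau,1)$. If $y$ is not a vertex, then
\begin{equation}\label{3.2}
\frac{K(x,y)}{\nu(y)}=\prod_{r<l}[\beta_{l,y_l},\beta_{r,y_r}]\;\det_{1\leq l,m\leq d}\left(\mathrm{Res}_l\,\frac{\tau^{d-m}Q_x(t)\,d\tau}{\tilde Q_y(t)\tilde A_y(t)}\right).
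\end{equation}
Here $\mathrm{Res}_l$ is the sum of the residues over the set $\Sigma_l$ of points $\tau$ with $t\parallel\beta_{l,c}$ for some $0\leq c\leq y_l$.

{\rm(c)} For every $u\in\Cset^2$,
$$\frac{A_x(u)-A_{o_0}(u)}{[u,\sigma u]}\,\cR(x,y)=\sum_{j\neq l,\ y_j>0}C_{jl}\,\big(\cR(x,y)-\cR(x,y-e_j+e_l)\big),$$
where, with $z=y-e_j$,
$$C_{jl}=\gamma_j(z)\,\frac{\prod_{r\neq j,l}[u,p_r]}{\prod_{r\neq l}[p_l,p_r]}\,\prod_{i=1}^d\frac{[p_l,\alpha_i]}{[p_j,\alpha_i]}.$$
This gives $d$ difference equations in $y$ with $d^2+d+1$ terms, and $\fb$ gives $d$ such equations in $x$.
\end{Theorem}

\begin{proof}
Part (a) follows from Lemma~\ref{le3.1}. For (c), evaluate both sides of $\langle X(u)w_x,\wt_y\rangle=\langle w_x,X(u)\wt_y\rangle$ by Lemma~\ref{le2.1}, and use the dual of \eqref{3.1}. The diagonal coefficient is found by taking $x=o_0$.

For (b), write the determinant as a $d$-fold residue. It depends on $x$ only through $\prod_lQ_x(t_l)$, which is the value on $w_x$ of the form $\prod_l[\,\cdot\,,t_l]$. So the right-hand side of \eqref{3.2} is the value on $w_x$ of a linear functional. Its value on $\wt_{y'}$ is obtained by replacing $Q_x$ with $\tilde Q_{y'}$, and we must show that this is $\delta_{y,y'}$. The sets $\Sigma_0,\dots,\Sigma_d$ are disjoint by \eqref{2.1}. If $y'=y$, the Vandermonde determinant gives $1$. Otherwise $y'_r>y_r$ for some $r$, and there are no poles in $\Sigma_r$. If $r\geq1$, a row vanishes. If $r=0$, the rows add up to zero, since the integrands are $O(\tau^{-2})$.
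\end{proof}

\section{Leading forms and flat pairs}\label{se4}

Now let $(H,\Ht)$ be any pair. Let $\Pi_t$ be the space of polynomials of degree at most $t$ on $H^*$, so that $\Pi_1=\cH$. Polynomials act on $V$, and we write $f(x)$ for $f(\theta(x))$. We extend the $b_{jl}(z)$ to $\cH$ by letting them vanish on $1$. Put
$$v_i=v_{o_i},\qquad\vt_j=\vt_{o_j},\qquad\psi_j(x)=\langle v_x,\vt_j\rangle,$$
$$F^i_t=\Span\{v_x:x_i\geq N-t\},\qquad\Ft^j_t=\Span\{\vt_y:y_j\geq N-t\}.$$
Each statement below has a dual, with $H$ and $\Ht$ exchanged.

\begin{Lemma}\label{le4.1}
{\rm(a)} For $t\leq N$, the map $f\mapsto f\vt_j$ is a bijection $\Pi_t\to\Ft^j_t$. In particular $\psi_j(x)\neq0$, and $\Iset$ is unisolvent for $\Pi_N$: evaluation $\Pi_N\to\Cset^\Iset$ is bijective.

{\rm(b)} Define $P^j_y\in\Pi_{N-y_j}$ by $\vt_y=P^j_y\vt_j$. There are $\ell^j_{l,c}\in H$, for $l\neq j$ and $0\leq c<N$, such that the leading form of $P^j_y$ is a nonzero multiple of $\prod_{l\neq j}\prod_{c<y_l}\ell^j_{l,c}$. Moreover, $b_{jr}(z)(\ell^j_{l,z_l})\neq0$ if and only if $r=l$.
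\end{Lemma}

\begin{proof}
Let $\{\ell_l(z)\}_{l\neq j}$ be the basis of $H$ dual to $\{b_{jl}(z)\}_{l\neq j}$. Then $\ell_l(z)\vt_{z+e_j}\equiv\vt_{z+e_l}$ modulo $\Ft^j_{N-1-z_j}$. By induction the map in (a) is onto, and the dimensions agree.

We also see that the leading form of $P^j_{z+e_l}$ is $\ell_l(z)$ times that of $P^j_{z+e_j}$. Hence, for $z\in\Iset_{N-2}$ and distinct $j,l,r$,
$$\ell_r(z+e_l)\,\ell_l(z+e_j)=\ell_l(z+e_r)\,\ell_r(z+e_j).$$
Unique factorization gives $\ell_l(z+e_r)\parallel\ell_l(z+e_j)$. So for $z\in\Iset_{N-1}$ the line $\Cset\ell_l(z)$ depends only on $z_l$, which proves (b).
\end{proof}

Counting dimensions, we deduce for $l\neq j$ that
\begin{equation}\label{4.1}
\Span\{P^j_y:y_j>0\text{ or }y_l\geq c\}=\Pi_{N-1}+\ell^j_{l,0}\cdots\ell^j_{l,c-1}\Pi_{N-c}.
\end{equation}
The $b_{jl}(z)$ with $z$ supported in $\{j,l\}$ all span one line. We fix a generator $b_{jl}=b_{lj}$ of it. Write $\bar f$ for the homogeneous part of degree $N$ of $f\in\Pi_N$. Then
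\begin{equation}\label{4.2}
\langle f\vt_j,\vt_l\rangle=c_{jl}\,\bar f(b_{jl})\qquad(j\neq l)
\end{equation}
with $c_{jl}\neq0$, since both sides annihilate all $P^j_y$ with $y\neq o_l$.

From now on $d\geq2$ and $N\geq3$. The next lemma shows that one flat facet forces both spectra to be generalized principal lattices, in the terminology of \cite{CGS}. The count in its proof is a simple case of Macaulay's growth bound.

\begin{Lemma}\label{le4.2}
Let $(H,\Ht)$ be flat. For every $i$ and $0\leq c<N$ there is $h_{i,c}\in\cH$ such that $h_{i,c}(x)=0$ if $x_i=c$, and $h_{i,c}(x)\neq0$ if $x_i>c$. The pair $(\Ht,H)$ is also flat.
\end{Lemma}

\begin{proof}
The map $f\mapsto f\vt_j$ identifies
$$U(c,t)=\{f\in\Pi_t:f(x)=0\text{ whenever }x_i<c\}$$
with $F^i_{N-c}\cap\Ft^j_t$. So the dimension of this intersection is independent of $j$, and by duality it is independent of $i$. Taking $c=t=1$, we see that every facet lies in a hyperplane.

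Fix $i$. Suppose that $\{x_i\geq c\}$ is unisolvent for $\Pi_{N-c}$, and that the slice $x_i=c$ lies in a hyperplane $h_{i,c}=0$. The size of the slice equals the dimension of $\Pi_{N-c}$ restricted to a hyperplane. Hence the slice is unisolvent in the hyperplane, $h_{i,c}$ has no zero with $x_i>c$, and $\{x_i>c\}$ is unisolvent for $\Pi_{N-c-1}$.

Assume that $h_{i,0},\dots,h_{i,c-1}$ have been found, where $1\leq c<N$. By the preceding paragraph, $U(s,c+1)=h_{i,0}\cdots h_{i,s-1}\Pi_{c+1-s}$ for $s\leq c$. Using $F^i_t/F^i_{t-1}\cong S^t\Ht$, we regard
$$W=\frac{U(c,c+1)}{U(c+1,c+1)}\subseteq S^{N-c}\Ht,\qquad W'=\frac{U(c-1,c+1)}{U(c,c+1)}\subseteq S^{N-c+1}\Ht.$$
Since $\Ht$ preserves $\Ft^j_{c+1}$, we have $\Ht W\subseteq W'$. The space $W'$ is isomorphic to $\Pi_2$ restricted to the slice $x_i=c-1$, so $\dim W'\leq\binom{d+1}2$. Likewise $W$ is isomorphic to $\Pi_1$ restricted to the slice $x_i=c$.

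If this slice lies in no hyperplane, then $W$ has $d+1$ leading monomials in any monomial order. Each has $d$ multiples of the next degree. Two of them share at most one such multiple, and share one only if their exponent vectors are at distance $\sqrt2$. These vectors lie in a Euclidean space of dimension $d-1$, so they cannot all be equidistant. Hence $\dim\Ht W>d(d+1)-\binom{d+1}2=\binom{d+1}2$, a contradiction. So $h_{i,c}$ exists.

Finally, $h_{i,0}\cdots h_{i,N-2}$ gives a nonzero element of $F^i_1\cap\Ft^j_{N-1}$. This says that $(\Ht,H)$ is flat.
\end{proof}

For $z\in\Iset_{N-1}$, the function $h_{m,z_m}$ vanishes at $z+e_k$ exactly when $k\neq m$. So the points $\theta(z+e_k)$ form a simplex, and the $h_{m,z_m}$ are multiples of its barycentric coordinates. In particular,
\begin{equation}\label{4.3}
\text{any $d$ of $h_{0,z_0},\dots,h_{d,z_d}$ are independent modulo constants.}
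\end{equation}
In the same way the $\theta(o_m)$ form a simplex, and we normalize the $h_{m,0}$ to be its barycentric coordinates. Thus a flat pair is in general position.

\section{The classification of flat pairs}\label{se5}

In this section $(H,\Ht)$ is flat. We shall repeatedly use the following fact, valid because $d\geq2$:
\begin{equation}\label{5.1}
\text{if $\chi(m,z_m)=\chi(k,z_k)$ for all $m,k$ and $z\in\Iset_M$, then $\chi$ is constant.}
\end{equation}
Here $\chi(m,c)$ is defined for $0\leq c\leq M$. Indeed, $\chi(m,c)=\chi(k,0)$ for all $k\neq m$.

\begin{Lemma}\label{le5.1}
A pair is determined up to isomorphism by the space $\cH$ of functions on $\Iset$ and by the functions $\psi_j/\psi_0$, each taken up to a constant factor.
\end{Lemma}

\begin{proof}
Identify $\Cset^\Iset$ with $V$ by $f\mapsto f\vt_0$. The data determine $\Ft^j_t=\Pi_t\psi_j/\psi_0$, and hence $\Cset\vt_y=\bigcap_j\Ft^j_{N-y_j}$. By the dual of Lemma~\ref{le4.1}(a), $\cHt$ consists of the operators which are diagonal on the $\vt_y$ and map $v_0$ into $F^0_1$.
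\end{proof}

\begin{Lemma}\label{le5.2}
After rescaling the $b_{jl}$, there are nonzero numbers $\rho_j(m,c)$ such that
\begin{equation}\label{5.2}
b_{jl}(h_{m,c})=\rho_j(m,c)\rho_l(m,c),\qquad\frac{\psi_l(x)}{\psi_r(x)}=\mathrm{const}\prod_m\prod_{c<x_m}\frac{\rho_l(m,c)}{\rho_r(m,c)},
\end{equation}
and the matrix $R_{mj}=\rho_j(m,0)$ is orthogonal.
\end{Lemma}

\begin{proof}
The polynomial $L_x=\prod_m\prod_{c<x_m}h_{m,c}$ vanishes at every point of $\Iset$ except $x$. By \eqref{4.2},
\begin{equation}\label{5.3}
L_x(x)\,\psi_j(x)\psi_l(x)=c_{jl}\prod_m\prod_{c<x_m}b_{jl}(h_{m,c}).
\end{equation}
So all $b_{jl}(h_{m,c})$ are nonzero. Rescale so that $b_{jl}(h_{0,0})=1$. For distinct $j,l,r,s$, let $\chi(m,c)$ be the value of $b_{jl}b_{rs}/(b_{jr}b_{ls})$ at $h_{m,c}$. By \eqref{5.3}, $\prod_m\prod_{c<x_m}\chi(m,c)$ is independent of $x$. Comparing adjacent points and using \eqref{5.1}, we get $\chi=1$.

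Hence, at each $h_{m,c}$, the number $\rho_0^2=b_{0l}b_{0r}/b_{lr}$ is independent of $l,r$. With $\rho_l=b_{0l}/\rho_0$ we obtain the first formula in \eqref{5.2}. The second follows from \eqref{5.3} with $j\neq l,r$.

Since $\sum_mh_{m,0}=1$, the columns of $R$ are mutually orthogonal. By (iii), any $d$ of them are independent. If $R$ were singular, each column would be a combination of the others. They would then span a totally isotropic subspace of $\Cset^{d+1}$ of dimension $d$, which is impossible. So $R^tR$ is diagonal and invertible. A further rescaling $b_{jl}\mapsto t_jt_lb_{jl}$ makes it the identity.
\end{proof}

\begin{Lemma}\label{le5.3}
Suppose that the pair is not a Krawtchouk pair. Then $H^*$ can be identified with the space of binary forms of degree $d-1$ so that
$$b_{jl}\parallel\prod_{r\neq j,l}[u,\beta_r]$$
for pairwise independent $\beta_0,\dots,\beta_d\in\Cset^2$, and the linear part of $h_{m,c}$ is a multiple of evaluation at a vector $\alpha_{m,c}\in\Cset^2$. Moreover $[\alpha_{m,c},\beta_j]\neq0$, and $\alpha_{m,c}\nparallel\alpha_{m,0}$ for some $m,c$.
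\end{Lemma}

\begin{proof}
Suppose first that $h_{m,c}\parallel h_{m,0}$ modulo constants for all $m,c$. Then $h_{m,0}(x)$ is a function $t_m(x_m)$, and $\sum_mt_m(x_m)=1$. By \eqref{5.1}, the difference $t_m(c+1)-t_m(c)$ is constant. So $\cH$ consists of the affine functions of $x$. Also $\psi_l/\psi_r=\mathrm{const}\prod_m(R_{ml}/R_{mr})^{x_m}$. By Lemma~\ref{le5.1} we have the Krawtchouk pair of $R$, contrary to the assumption.

So some $h=h_{m,c}$ is not proportional to $h_{m,0}$ modulo constants. By \eqref{4.3}, it is not proportional to any other $h_{k,0}$ either. Write $h=\sum_kt_kh_{k,0}$, and let $\rho$ be the column vector $(\rho_j(m,c))_j$. By \eqref{5.2}, $R^t\diag(t)R=\rho\rho^t+\diag(s)$ for some $s\in\Cset^{d+1}$. That is,
$$(t_k-s_j)R_{kj}=(R\rho)_k\,\rho_j.$$
If $(R\rho)_k=0$, then all $s_j$ equal $t_k$. Then $\diag(t)-t_k1$ has rank one, contrary to the choice of $h$. Hence $R_{kj}=(R\rho)_k\rho_j/(t_k-s_j)$, and the $s_j$ are distinct because $R$ is invertible.

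The functionals $b'_{jl}=(s_j-s_l)b_{jl}/(\rho_j\rho_l)$ satisfy
$$b'_{jl}(h_{k,0})=(R\rho)_k^2\Big(\frac1{t_k-s_j}-\frac1{t_k-s_l}\Big),$$
so $b'_{jl}+b'_{lr}+b'_{rj}=0$. Put $\beta_j=(s_j,1)$. The forms $[\beta_j,\beta_l]\prod_{r\neq j,l}[u,\beta_r]$ obey the same relations, and those with $j=0$ are a basis of the forms of degree $d-1$. We identify them with the $b'_{jl}$.

For any $k,c'$ we have $b'_{jl}(h_{k,c'})=(s_j-s_l)/(\pi_j\pi_l)$, where $\pi_j=\rho_j/\rho_j(k,c')$. The three-term relations say that $\pi_j$ is an affine function of $s_j$. So $\pi_j=[\alpha_{k,c'},\beta_j]$ for some vector $\alpha_{k,c'}$. Thus the linear part of $h_{k,c'}$ is evaluation at $\alpha_{k,c'}$, divided by $\prod_j\pi_j$.
\end{proof}

Assume that we are in the situation of Lemma~\ref{le5.3}. Define $A_x$ and $Q_x$ from the vectors $\alpha_{m,c}$ as in Section~\ref{se2}. By \eqref{5.3},
\begin{equation}\label{5.4}
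\psi_l(x)/\psi_r(x)=\mathrm{const}\cdot Q_x(\beta_r)/Q_x(\beta_l).
\end{equation}
For $z\in\Iset_{N-1}$, the $\alpha_{m,z_m}$ are pairwise independent by \eqref{4.3}. The form $\theta(z+e_i)-\theta(z+e_k)$ vanishes at those with $m\neq i,k$. Hence
\begin{equation}\label{5.5}
\theta(z+e_i)-\theta(z+e_k)=\lambda(z)\,[\alpha_{i,z_i},\alpha_{k,z_k}]\prod_{m\neq i,k}[u,\alpha_{m,z_m}].
\end{equation}
Summing around triangles shows that $\lambda(z)\neq0$ does not depend on $i,k$.

\begin{Lemma}\label{le5.4}
There is a nonscalar $\sigma\in SL_2(\Cset)$ such that, after rescaling, $\alpha_{m,c}=\sigma^c\alpha_{m,0}$. With this normalization $\lambda$ is constant.
\end{Lemma}

\begin{proof}
Fix distinct $j,l,r$, put $y=(N-1)e_j+e_r$, and consider $\Lambda(f)=\langle f\vt_l,\vt_y\rangle$ for $f\in\Pi_N$. By \eqref{4.1}, $\Lambda$ annihilates $\Pi_{N-1}$, the multiples of $\ell^l_{s,0}$ for $s\neq j,l,r$, and the multiples of $\ell^l_{r,0}\ell^l_{r,1}$. It does not annihilate all multiples of $\ell^l_{r,0}$, since $\Lambda(P^l_y)=1$.

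Each $\ell^i_{s,0}$ is a multiple of evaluation at $\beta_s$. So $\Lambda(f)$ depends only on the restriction of $\bar f$ to the plane
$$\Big\{[u,t]\prod_{s\neq j,l,r}[u,\beta_s]:t\in\Cset^2\Big\}\subseteq H^*.$$
Thus $\Lambda$ is a functional on forms of degree $N$ in $t$. Let $[\beta'_r,t]$ be the restriction of $\ell^l_{r,1}$; it is nonzero by Lemma~\ref{le4.1}(b). Then
\begin{equation}\label{5.6}
\Lambda\big([\beta_r,t]\,G(t)\big)=\kappa\,G(\beta'_r),\qquad\kappa\neq0,
\end{equation}
for all forms $G$ of degree $N-1$.

The restriction of $\bar L_x$ is a nonzero multiple of $Q_x$. Dividing $\Lambda(L_x)$ by $\langle L_x\vt_l,\vt_j\rangle$ and using \eqref{4.2}, we get
$$P^j_y(x)=\mathrm{const}\cdot\Lambda(Q_x)/Q_x(\beta_r).$$
Here $P^j_y$ has degree one, and its linear part is a multiple of evaluation at $\beta_r$. Subtract the values at $x=z+e_i$ and $x=z+e_k$. By the Pl\"ucker identity,
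$$\frac{Q_{z+e_i}(t)}{Q_{z+e_i}(\beta_r)}-\frac{Q_{z+e_k}(t)}{Q_{z+e_k}(\beta_r)}=-\frac{[\alpha_{i,z_i},\alpha_{k,z_k}]\,[\beta_r,t]\,Q_z(t)}{[\alpha_{i,z_i},\beta_r]\,[\alpha_{k,z_k},\beta_r]\,Q_z(\beta_r)}.$$
So \eqref{5.5} and \eqref{5.6} give, for any normalization of the $\alpha_{m,c}$,
\begin{equation}\label{5.7}
\lambda(z)=C_r\,\frac{Q_z(\beta'_r)}{Q_z(\beta_r)A_z(\beta_r)},
\end{equation}
with $C_r$ independent of $z$. Consequently, for $z\in\Iset_{N-2}$,
\begin{equation}\label{5.8}
\lambda(z+e_k)=C_r(z)\,\frac{[\alpha_{k,z_k},\beta'_r]}{[\alpha_{k,z_k+1},\beta_r]},
\end{equation}
with $C_r(z)$ independent of $k$.

Compare \eqref{5.8} for two indices $r\neq s$ and use \eqref{5.1}. We obtain a constant $C\neq0$ such that
$$\frac{[\alpha_{k,c+1},\beta_r]}{[\alpha_{k,c+1},\beta_s]}=C\,\frac{[\alpha_{k,c},\beta'_r]}{[\alpha_{k,c},\beta'_s]}\qquad\text{for all $k$ and }c\leq N-2.$$
Since $N\geq3$, we have $\alpha_{0,1}\nparallel\alpha_{1,1}$, and so $\beta'_r\nparallel\beta'_s$. The last equation therefore defines a M\"obius transformation taking $\alpha_{k,c}$ to $\alpha_{k,c+1}$ and $\beta'_r$ to $\beta_r$. It is not the identity, by Lemma~\ref{le5.3}. Lift it to $\sigma\in SL_2(\Cset)$ and rescale the $\alpha_{k,c}$ accordingly. The fraction in \eqref{5.8} is now independent of $k$, so $\lambda$ is constant.
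\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1.3}(a)]
Krawtchouk pairs are clearly flat, and Racah pairs are flat by Lemma~\ref{le3.1}. Conversely, take a flat pair which is not a Krawtchouk pair, and put $\alpha_m=\alpha_{m,0}$. By \eqref{2.2}, \eqref{5.5} and Lemma~\ref{le5.4}, $\theta(x)-\theta(o_0)$ is a fixed nonzero multiple of $(A_x(u)-A_{o_0}(u))/[u,\sigma u]$. The ratios \eqref{5.4} agree with those given by \eqref{3.1}. By Lemma~\ref{le5.1}, it only remains to verify \eqref{2.1}.

The conditions involving $\alpha$ were obtained above. If $\{c\}=0$ with $1\leq c\leq N$, then $\sigma^c$ is scalar. Then $\theta$ takes the same value at $o_0$ and at $(N-c)e_0+ce_1$, which contradicts Lemma~\ref{le4.1}(a).

Finally, suppose that $\beta_l\parallel\sigma^{-c}\beta_r$ with $l\neq r$ and $0<c<N$. We have $Q_x(\sigma^{-1}u)a(u)=Q_x(u)A_x(u)$, and $a(\sigma^{-s}\beta_r)\neq0$ for $0\leq s<N$. So \eqref{5.4} gives
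$$\psi_r(x)/\psi_l(x)=\mathrm{const}\prod_{s<c}A_x(\sigma^{-s}\beta_r)\in\Pi_c.$$
This means that $\vt_r\in\Ft^l_c$, which is false for $c<N$.
\end{proof}

\section{Pairs in general position}\label{se6}

Call $H$ \emph{separable} if, for each $k$, the line $\Cset\ell^j_{k,0}$ is the same for all $j\neq k$. Theorem~\ref{th1.3}(b) follows from part (a) and the two lemmas of this section.

\begin{Lemma}\label{le6.1}
If $d\geq3$, $H$ is separable and the pair is in general position, then the pair is flat.
\end{Lemma}

\begin{proof}
Choose $Y_k\parallel\ell^j_{k,0}$. Any $d$ of the $Y_k$ are independent, so we may assume that $\sum_kY_k=0$. By Lemma~\ref{le4.1}(b),
\begin{equation}\label{6.1}
Y_k\vt_y\in\Cset\vt_y+\Span\{\vt_{y-e_j+e_k}:y_j>0\}\qquad\text{if }y_k=0.
\end{equation}

\emph{Step 1: $\thetat$ maps each edge into a line.}
For $h\in\cH$ and $D\in\cHt$ there are unique $D_i\in\cHt$ with $hDv_i=D_iv_i$. For $p\in\Ht^*$ define a linear map $M_h(p):\cHt\to\Cset^{d+1}$ by $D\mapsto(D_i(p))_i$. It is linear in $h$ and affine in $p$. Put $\phi(y)=(\langle v_i,\vt_y\rangle)_i$ and $E(h)=(h(o_i))_i$. Then, with coordinatewise division,
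\begin{equation}\label{6.2}
M_h(\thetat(y))D=\sum_{y'}\langle h\vt_y,\vt_{y'}\rangle\,D(y')\,\frac{\phi(y')}{\phi(y)},\qquad M_h(p)1=E(h).
\end{equation}
By general position, $E:\cH\to\Cset^{d+1}$ is bijective. Fix $k$, and let $M(p)$ be $M_{Y_k}(p)$ followed by the projection onto $\Cset^{d+1}/\Span\{E(1),E(Y_k)\}$. This quotient has dimension $d-1$.

If $y_k=0$, then \eqref{6.1} and \eqref{6.2} give
$$M(\thetat(y))D=\sum_{j:\,y_j>0}D(y-e_j+e_k)\,\omega_j,$$
for vectors $\omega_j$ with $\sum_j\omega_j=0$. So $M$ vanishes at the vertices other than $o_k$, and has rank at most one on the edges not containing $o_k$. At $o_k$ we use $Y_k=-\sum_{m\neq k}Y_m$ and apply \eqref{6.1} to each $Y_m$:
$$M(\thetat(o_k))D=-\sum_{m\neq k}D\big((N-1)e_k+e_m\big)\,E(Y_m).$$
By general position this map is onto, so its rank is $d-1\geq2$.

Since $M$ is affine, $M(p)=p_k\,M(\thetat(o_k))$, where $p_k$ is the $k$th barycentric coordinate of $p$ with respect to the points $\thetat(o_j)$. Hence $p_k$ vanishes on every edge not containing $o_k$. As $k$ is arbitrary, the claim follows.

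\emph{Step 2: from edges to facets.}
Let $\Vt_T$ be the span of the $\vt_y$ with $y$ supported in $T$. For $j\neq r$ put
$$\cP_r=\{f\in\Cset^\Iset:f\vt_j\in\Vt_{\{j,r\}}\}.$$
This space does not depend on $j$. Indeed, let $k\neq j,r$. By \eqref{4.1}, $f\vt_j\in\Vt_{\{j,r\}}$ if and only if $\langle fg\vt_j,\vt_k\rangle=0$ for all $g$ in $\Pi_{N-1}+\sum_{m\neq j,k,r}Y_m\Pi_{N-1}$. This condition is symmetric in $j$ and $k$.

Let $f\in\cP_r$ and $m\neq r$. Then $f\vt_{y'}=P^m_{y'}f\vt_m$ involves only those $\vt_y$ with $y_m+y_r\geq y'_m$. As $f$ is self-adjoint, $\cP_r\Vt_T\subseteq\Vt_{T\cup\{r\}}$ for $r\notin T$. Therefore
$$\Span(\cP_1\cdots\cP_{d-1})\,\vt_0\subseteq\Vt_{\{0,\dots,d-1\}}.$$
Equality holds, because by Lemma~\ref{le4.1}(b) the products $\prod_{r=1}^{d-1}P^0_{(N-c_r)e_0+c_re_r}$ with $\sum c_r\leq N$ are independent. Also $\cP_r\psi_0=\cP_0\psi_r$, since both sides describe $\Vt_{\{0,r\}}$. So, in the coordinates $\langle\,\cdot\,,v_x\rangle$, the space $\Vt_{\{0,\dots,d-1\}}$ is $\Span(\cP_0^{d-1})$ times a function without zeros.

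Now restrict $x$ to $o_0$ and its neighbors. These coordinates of $\vt_y$ describe the functional $D\mapsto\langle\vt_y,Dv_0\rangle=D(y)\langle\vt_y,v_0\rangle$ on $\cHt$. Hence the dimension of the restriction of $\Vt_T$ is one more than the affine dimension of the image of the face under $\thetat$. By Step~1, $\cP_0$ restricts to a space of dimension two. So $\Span(\cP_0^{d-1})$ restricts to a space of dimension at most $d$. Thus $\thetat$ maps a facet into a hyperplane, and Lemma~\ref{le4.2} completes the proof.
\end{proof}

The second lemma does not require general position.

\begin{Lemma}\label{le6.2}
If $d\geq4$ and $H$ is not separable, then the two bases are those of a Krawtchouk pair, up to scalar factors and a permutation of the labels $x$.
\end{Lemma}

\begin{proof}
Let $t(y,y')\in H^*$ be the coefficient of $\vt_{y'}$ in $h\vt_y$. The commutativity of $H$ means that
\begin{equation}\label{6.3}
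\sum_{y'}t(y,y')\wedge t(y',y'')=0\qquad\text{for all }y,y''.
\end{equation}
Call a triple $\{i,j,k\}$ \emph{planar} if $b_{ij},b_{ik},b_{jk}$ are dependent.

\emph{Step 1: planar triples.}
Take $z=(N-1)e_i$. The space $\ker b_{ij}\subset H$ has the two bases $\{\ell^i_{k,0}\}$ and $\{\ell^j_{k,0}\}$, where $k\neq i,j$. Up to scalars, their dual bases are $\{b_{ik}(z)\}$ and $\{b_{jk}(z)\}$. Write $b_{jk}(z)=\sum_mS_{km}b_{im}(z)$ on $\ker b_{ij}$. By \eqref{6.3} for $z+e_i$ and $z+e_j$, we have $\sum_kb_{ik}(z)\wedge b_{jk}(z)=0$ there. So $S$ is symmetric.

Row $k$ of $S$ vanishes off the diagonal exactly when $\{i,j,k\}$ is planar. Column $k$ does so exactly when $\ell^i_{k,0}\parallel\ell^j_{k,0}$. Thus
\begin{equation}\label{6.4}
\{i,j,k\}\text{ is planar}\iff\ell^i_{k,0}\parallel\ell^j_{k,0}.
\end{equation}
Consequently, if two triples in a set of four indices are planar, then all four are. If some two indices formed a planar triple with every third index, all triples would be planar and $H$ would be separable. So any two indices lie in a nonplanar triple.

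\emph{Step 2: $b_{ij}(z)\parallel b_{ij}$ for all $z$.}
It suffices to show that $\ell^i_{k,s}\parallel\ell^i_{k,0}$ always. Assume this for all $i,k$ and $s\leq c$, where $c\leq N-2$. Then
\begin{equation}\label{6.5}
b_{ij}(z)\parallel b_{ij}\quad\text{if $\{i,j,m\}$ is nonplanar and $z_r\leq c$ for all $r\neq i,j,m$},
\end{equation}
because $b_{ij}(z)$ lies in both $\Span\{b_{ij},b_{im}\}$ and $\Span\{b_{ij},b_{jm}\}$.

Suppose that $b_{ij}(\ell^i_{k,c+1})\neq0$ for some distinct $i,j,k$. Then $b_{ij}(z)\nparallel b_{ij}$ whenever $z_k=c+1$, so $\{i,j,k\}$ is planar by \eqref{6.5}. Choose $m$ with $\{i,k,m\}$ nonplanar. By Step~1, $\{i,j,m\}$ and $\{j,k,m\}$ are nonplanar too. Put $z=ce_k+(N-2-c)e_m$. Equation \eqref{6.3} for $z+e_i+e_k$ and $z+e_j+e_m$ reads
\begin{align*}
&b_{ij}(z+e_k)\wedge b_{km}(z+e_j)+b_{km}(z+e_i)\wedge b_{ij}(z+e_m)\\
&\qquad+b_{im}(z+e_k)\wedge b_{kj}(z+e_m)+b_{kj}(z+e_i)\wedge b_{im}(z+e_j)=0.
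\end{align*}
By \eqref{6.5}, the factors $b_{km}(\cdot)$, $b_{im}(\cdot)$ and $b_{ij}(z+e_m)$ are multiples of $b_{km}$, $b_{im}$ and $b_{ij}$. Next, $b_{ij}(z+e_k)$ lies in the plane annihilating the $\ell^i_{r,z_r}$ with $r\neq i,j,k$. This plane is spanned by $b_{ij}(z+e_i)\parallel b_{ij}$ and $b_{ik}(z+e_i)\parallel b_{ik}$.

Taking the wedge product with $b_{im}$, we obtain $p\wedge b_{km}\wedge b_{im}=0$ with $0\neq p\in\Span\{b_{ij},b_{ik}\}$. So $b_{km}$ is a combination of $b_{ij},b_{ik},b_{im}$. It annihilates $\ell^k_{j,0}\parallel\ell^i_{j,0}$, so the coefficient of $b_{ij}$ is zero. Then $\{i,k,m\}$ is planar, a contradiction.

\emph{Step 3: commuting shifts.}
Write $b_{ij}(z)=\mu_{ij}(z)b_{ij}$. Define operators $E_{ij}$ by $E_{ij}\vt_{z+e_i}=\mu_{ij}(z)\vt_{z+e_j}$, and $E_{ij}\vt_y=0$ if $y_i=0$. We claim that
\begin{equation}\label{6.6}
E_{ik}E_{jm}=E_{jm}E_{ik}\qquad\text{whenever }\{i,j\}\cap\{k,m\}=\emptyset.
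\end{equation}
Fix $z\in\Iset_{N-2}$ and put $W^k_{ij}=\mu_{ij}(z+e_k)$. For distinct $i,j,k$, equation \eqref{6.3} for $z+2e_i$ and $z+e_j+e_k$ gives
$$W^i_{ij}W^j_{ik}=W^i_{ik}W^k_{ij}.$$
This proves \eqref{6.6} for $i=j$, and taking adjoints proves it for $k=m$. Multiplying the three cyclic versions, we see that $W^i_{ij}/W^j_{ij}=\kappa_i/\kappa_j$ for some $\kappa_i\neq0$. So $g_{ij}=W^i_{ij}/\kappa_i$ is symmetric, and $T_{ijk}=W^k_{ij}/g_{ij}$ is symmetric in its three distinct indices.

Now take four distinct indices $i,j,k,m$. For $\{r,s,t\}=\{j,k,m\}$ put
$$\omega_r=g_{ir}g_{st}\,b_{ir}\wedge b_{st},\qquad c_r=T_{ist}T_{rst}-T_{irs}T_{irt}.$$
On $\vt_{z+e_i+e_j}$, the identity \eqref{6.6} says that $c_m=0$. Equation \eqref{6.3} says that
\begin{equation}\label{6.7}
c_r\omega_s+c_s\omega_r=0\qquad(r\neq s).
\end{equation}
Call the quadruple \emph{good} if all $c_r$ vanish. Equivalently, its four numbers $T$ have a common square $\tau$, and their product is $\tau^2$. We must show that every quadruple is good.

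If the quadruple is not good, then by \eqref{6.7} either two of the $\omega_r$ vanish, or two are nonzero and proportional. In both cases the four $b$'s along some $4$-cycle on $\{i,j,k,m\}$ lie in a plane. Hence, whichever index is called $m$, two of $b_{im},b_{jm},b_{km}$ lie in $\Span\{b_{ij},b_{ik},b_{jk}\}$. If a second quadruple $\{i,j,k,m'\}$ were not good, this space would contain $b_{im}$ and $b_{im'}$, after a permutation of $i,j,k$. That contradicts the independence of $b_{ij},b_{ik},b_{im},b_{im'}$.

So in any set of five indices, at least four of the five quadruples are good. These cover all ten triples and any two share one, so all ten $T$'s have a common square $\tau$. The five quadruple products multiply to $\tau^{10}$, and hence the fifth quadruple is good too. Since $d\geq4$, this proves \eqref{6.6}.

\emph{Step 4: the coefficients.}
Use the basis $u_y=\prod_{k\geq1}E_{0k}^{y_k}\vt_0$, and write $E_{ij}u_y=t_{ij}(y)u_{y-e_i+e_j}$. Then $t_{0j}=1$. We apply \eqref{6.6} repeatedly, with $i,j,k,m\geq1$.

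Commutation with the $E_{0k}$, $k\neq i$, shows that $t_{ij}$ depends only on $y_i$. Commutation of $E_{ij}$ with $E_{ik}$ then gives $t_{ij}=\mathrm{const}\cdot\varphi_i(y_i)$. Commutation with the $E_{km}$, $k,m\neq i$, shows that $t_{i0}$ depends only on $y_i$ and $y_0$. Commutation of $E_{i0}$ with $E_{ij}$ and with $E_{k0}$ then gives $t_{i0}=\mathrm{const}\cdot\varphi_i(y_i)\varphi_0(y_0+1)$. Normalize $\varphi_i(1)=1$, put $\varphi_i(0)=0$, and multiply $u_y$ by $\prod_{c=1}^{y_0}\varphi_0(c)$. We obtain
$$hu_y=f(y)(h)\,u_y+\sum_{i\neq j}B_{ij}(h)\,\varphi_i(y_i)\,u_{y-e_i+e_j},$$
where now $0\leq i,j\leq d$, $f(y)\in H^*$ and $0\neq B_{ij}\parallel b_{ij}$.

In this basis, \eqref{6.3} for $z+e_i$ and $z+e_j$ becomes
\begin{equation}\label{6.8}
\sum_{k\neq i,j}\big(\varphi_k(z_k+1)-\varphi_k(z_k)\big)B_{ik}\wedge B_{kj}+B_{ij}\wedge\big(f(z+e_j)-f(z+e_i)\big)=0.
\end{equation}
Given $k$, choose a nonplanar triple $\{i,j,k\}$. Take $z=ce_k+(N-1-c)e_i$ and the wedge product with $B_{ij}$. It follows that $\varphi_k(c+1)-\varphi_k(c)$ is independent of $c$. So $\varphi_k(c)=c$.

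Now \eqref{6.8} shows that $f(z+e_j)-f(z+e_i)$ is constant modulo $b_{ij}$. So the second difference of $f$ in the directions $e_j-e_i$ and $e_k-e_i$ lies in $\Cset b_{ij}\cap\Cset b_{ik}=0$. These second differences generate all the others, so $f$ is affine in $y$.

Identify $u_y$ with the monomial $\xit^y$. We have shown that $\cH$ is the image of a $(d+1)$-dimensional subspace $\mathfrak h$ of $\mathfrak{gl}_{d+1}(\Cset)$, acting by derivations. The action is faithful, so $\mathfrak h$ is commutative and consists of semisimple elements. Hence it is a Cartan subalgebra.

Fix $z$ and put $n_i=\langle u_{z+e_i},u_{z+e_i}\rangle/(z_i+1)$. Self-adjointness gives $B_{ij}n_j=B_{ji}n_i$. So $\mathfrak h$ consists of symmetric matrices after rescaling the $\xit_j$. It therefore has an eigenbasis $\xi_0,\dots,\xi_d$ with $\xit_j=\sum_iR_{ij}\xi_i$ and $R$ orthogonal. The $v_x$ are multiples of the monomials in $\xi$, in some order. Finally $R_{ij}\neq0$, since $\psi_j$ has no zeros.
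\end{proof}

\begin{Remark}
The assumption $d\geq4$ was used only at the end of Step~3. If no $\omega_r$ vanishes, \eqref{6.7} forces all $c_r$ to vanish. So Theorem~\ref{th1.3}(b) also holds for $d=3$, provided that $b_{ij}\nparallel b_{km}$ for all opposite edges. We expect the $U'_q(\mathfrak{so}_6)$-modules of Terwilliger \cite{T2} to give genuine exceptions in the remaining case.
\end{Remark}

\section{Explicit examples}\label{se7}

\subsection{}
Let $\sigma=\diag(q^{1/2},q^{-1/2})$, $\alpha_i=(a_i,1)$ and $\beta_j=(b_j,1)$, with $a_i,b_j\neq0$. Then $\cH$ is spanned by $1$ and the elementary symmetric functions of degrees $1,\dots,d$ in $a_0q^{x_0},\dots,a_dq^{x_d}$. The space $\cHt$ is obtained in the same way from the $b_jq^{-y_j}$. By Theorem~\ref{th3.2}(a) and \eqref{3.1}, the polynomials $\cR(\,\cdot\,,y)$ are orthogonal on $\Iset$ with respect to the weight
$$\prod_{i<k}(a_iq^{x_i}-a_kq^{x_k})\;\prod_{i=0}^d\frac{a_i^{x_i}\,q^{\binom{x_i}2}\prod_{r=1}^d(a_i/b_r;q)_{x_i}}{(a_i/b_0;q)_{x_i}\prod_{k=0}^d(qa_i/a_k;q)_{x_i}},$$
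where $(a;q)_n=\prod_{c<n}(1-aq^c)$. For $d=1$ these are the $q$-Racah polynomials.

\subsection{}
Let $\sigma$ be the translation $(t,1)\mapsto(t+1,1)$, with $\alpha_i=(a_i,1)$ and $\beta_j=(b_j,1)$. Now $\cH$ is spanned by $1$ and the elementary symmetric functions of degrees $2,\dots,d+1$ in the $a_i+x_i$. For $d=1$ we obtain the Racah polynomials. Limiting families arise, here and in the previous example, by placing some of the $\alpha_i,\beta_j$ at fixed points of $\sigma$, subject to \eqref{2.1}.

\subsection{}
The last example imitates the second $Q$-polynomial structure of a hypercube of even dimension \cite{BI}. Let $N\geq4$ be even and $d+1=2^n\geq4$. Index the coordinates by $G=(\mathbb Z/2\mathbb Z)^n$, and take the Krawtchouk pair with $R_{ij}=2^{-n/2}(-1)^{i\cdot j}$. Then $H$ has the basis
$$h_g=\sum_i(-1)^{g\cdot i}\xi_i\partial_{\xi_i}=\sum_j\xit_{j+g}\partial_{\xit_j},\qquad0\neq g\in G.$$
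Let $S_g$ be the substitution $\xi_i\mapsto(-1)^{g\cdot i}\xi_i$, that is, $\xit_j\mapsto\xit_{j+g}$. It commutes with $H$. Put $\varepsilon(y)=\sum_jy_j\,j\in G$, and define $\eta:\Iset\to\Iset$ by $\eta(y)_j=y_{j+\varepsilon(y)}$. Since $N$ is even, $\varepsilon(\eta(y))=\varepsilon(y)$, so $\eta$ is an involution. Set
$$H'=\Span\{S_gh_g:g\neq0\},\qquad\vt'_y=\vt_{\eta(y)}=S_{\varepsilon(y)}\vt_y.$$

The operator $h_g$ changes $\varepsilon$ by $g$. Therefore the matrix of $S_gh_g$ in the basis $\{\vt'_y\}$ equals the matrix of $h_g$ in the basis $\{\vt_y\}$. The action of $\Ht$ on the $v_x$ is unchanged. So $(H',\Ht)$, with the bases $\{v_x\}$ and $\{\vt'_y\}$, is a pair.

Both of its eigenvalue maps are the linear ones composed with $\eta$. The map $\eta$ fixes the vertices and sends $(N-1)e_j+e_l$ to $e_j+(N-1)e_l$. Hence the pair is in general position. Now take distinct nonzero $l,r,s\in G$ with $l+r+s=0$. Then $\eta$ sends the point $(N-2)e_r+e_l+e_s$ of the facet $y_0=0$ to $(N-2)e_0+e_l+e_s$. This point is off the hyperplane through the vertices of the facet.

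By Lemma~\ref{le4.2} the pair is not flat, so it is neither a Krawtchouk nor a Racah pair. Thus flatness cannot be dropped in Theorem~\ref{th1.3}(a). Taking $n\geq3$, we see that the permutation cannot be dropped in Theorem~\ref{th1.3}(b).

\end{document}
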